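\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintroduction}{Theorem}
\renewcommand{\thethmintroduction}{\Alph{thmintroduction}}
\newtheorem*{corintroduction}{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\Gidim}{\operatorname{Gidim}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\Ggldim}{\operatorname{Ggldim}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\thick}{\operatorname{thick}}
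\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rmod}{\operatorname{mod}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title[The Gorenstein injective dimension of the radical]{The Gorenstein injective dimension of the Jacobson radical and of its syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an artinian ring or a semiperfect Noether algebra with Jacobson radical $J$. We prove that the Gorenstein injective dimension of $J$ equals the Gorenstein global dimension of $A$. For these rings, and in particular for all Artin algebras, this answers a question of Chen, Iyengar and Marczinzik. More generally, $A$ is Iwanaga--Gorenstein as soon as one syzygy of $J$ has finite Gorenstein injective dimension. Neither Gorenstein symmetry nor finiteness of the finitistic dimension is assumed. We also show that the radical of an artinian ring generates the bounded derived category if and only if no simple module is injective.
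\end{abstract}

\maketitle

\section{Introduction}

The singularity of a commutative local ring can be read off from the homological dimensions of its residue field.

\begin{theorem}\label{classical}
Let $R$ be a commutative noetherian local ring with residue field $k$.
\begin{enumerate}
\item $R$ is regular if and only if $k$ has finite projective dimension, if and only if $k$ has finite injective dimension.
\item $R$ is Gorenstein if and only if $k$ has finite Gorenstein projective dimension, if and only if $k$ has finite Gorenstein injective dimension.
\end{enumerate}
\end{theorem}

Part (1) is the theorem of Auslander, Buchsbaum and Serre. For part (2) see \cite{AB} and \cite{FF}. There are also characterisations in which $k$ is replaced by one of its syzygies, see for instance \cite{Dut} and \cite{GGP}.

Now let $A$ be a semiperfect noetherian ring, not necessarily commutative, with Jacobson radical $J$. The equality $\gldim A=\pdim A/J$ goes back to Auslander \cite{Aus}. Finiteness of the projective or Gorenstein projective dimension is unaffected by taking syzygies. Injective dimensions behave differently, because nothing is known in advance about the injective dimension of the projective modules. Marczinzik \cite{Mar} conjectured that nevertheless $\idim J=\gldim A$ for Artin algebras. Chen, Iyengar and Marczinzik \cite{CIM} proved this for semiperfect noetherian rings, and they asked for the Gorenstein analogue.

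Recall that $A$ is \emph{Iwanaga--Gorenstein} if its \emph{Gorenstein global dimension}
\[
\Ggldim A=\max\{\idim A_A,\ \idim {}_AA\}
\]
is finite. We write $\Gidim$ for the Gorenstein injective dimension.

\begin{question}\label{mainquestion}
Does $\Gidim J=\Ggldim A$ hold? In particular, is $A$ Iwanaga--Gorenstein whenever $\Gidim J$ is finite?
\end{question}

The hypothesis concerns a single right module, while the conclusion is two-sided. For an Artin algebra, the vanishing of $\Ext^i_A(E,J)$ for injective $E$ and large $i$ shows that the injective modules have finite projective dimension. This is one half of the Gorenstein property. Deducing the other half from it is the Gorenstein symmetry problem. By a result of Auslander and Reiten \cite[Proposition 6.10]{AR} this can be done when the finitistic dimension is finite, but an algebra of infinite finitistic dimension has recently been announced \cite{OAI}.

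In this article we answer Question \ref{mainquestion} for artinian rings and Noether algebras, and we treat all higher syzygies at the same time. We write $\Omega^nM$ and $P_n(M)$ for the $n$-th syzygy and the $n$-th term of a minimal projective resolution of $M$, so that $J=\Omega^1(A/J)$.

\begin{thmintroduction}[see Theorem \ref{maintheorem}]\label{theoremA}
Let $A$ be an artinian ring or a semiperfect Noether algebra, and let $n\geq 1$.
\begin{enumerate}
\item $\Gidim\Omega^n(A/J)$ is finite if and only if $A$ is Iwanaga--Gorenstein.
\item In that case $\Gidim\Omega^n(A/J)=\idim P_n(A/J)$.
\item If $n\leq\Ggldim A$, then $\Gidim\Omega^n(A/J)=\Ggldim A$.
\end{enumerate}
\end{thmintroduction}

\begin{corintroduction}[see Corollary \ref{radical}]
If $A$ is an artinian ring or a semiperfect Noether algebra, then
\[
\Gidim J_A=\Ggldim A=\Gidim{}_AJ.
\]
\end{corintroduction}

For comparison, Hoshino \cite{Hos} characterised the Iwanaga--Gorenstein Artin algebras by the finiteness of the Gorenstein projective dimension of all finitely generated modules on one side.

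The proof of Theorem \ref{theoremA} rests on the following result. It shows that the projective cover of $\Omega^n(A/J)$ can be built from $\Omega^n(A/J)$ itself, and that $\Omega^n(A/J)$ is a test module for the projective dimension.

\begin{thmintroduction}[see Theorem \ref{cover} and Proposition \ref{test}]\label{theoremB}
Let $A$ be an artinian ring or a semiperfect Noether algebra, and let $n\geq 1$.
\begin{enumerate}
\item $P_n(A/J)$ is obtained from $\Omega^n(A/J)$ by finitely many extensions and direct summands.
\item Let $M$ be a finitely generated module and $i\geq n$. Then $\pdim M<i$ if and only if $\Ext^i_A(M,\Omega^n(A/J))=0$.
\end{enumerate}
\end{thmintroduction}

If $\Gidim\Omega^n(A/J)$ is finite, then part (1) bounds the finitistic dimension, so that we do not have to assume such a bound. Part (1) also has a consequence for derived categories.

\begin{thmintroduction}[see Corollary \ref{generation}]\label{theoremC}
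Let $A$ be an artinian ring.
\begin{enumerate}
\item $J$ generates $\Db(\rmod A)$ as a thick subcategory if and only if no simple $A$-module is injective.
\item If $A$ is local and $J\neq 0$, then $\Omega^n(A/J)$ generates $\Db(\rmod A)$ for every $n\geq 1$.
\end{enumerate}
\end{thmintroduction}

For an arbitrary semiperfect noetherian ring our answer to Question \ref{mainquestion} is only partial. We prove in Proposition \ref{general} that $\idim A_A\leq\Gidim J$ always holds, and that $\Ext^i_{A^{\op}}(A/J,A)=0$ for $i>\Gidim J$. We do not know whether this forces $\idim{}_AA$ to be finite. Section \ref{examples} contains examples which show that the hypotheses in Theorems \ref{theoremA} and \ref{theoremC} are needed.

\section{Preliminaries}

Throughout, $A$ is a semiperfect noetherian ring with Jacobson radical $J$, and $S=A/J$. The words noetherian and artinian refer to both sides. Modules are right modules, not necessarily finitely generated, and left modules are regarded as $A^{\op}$-modules. We put $\idim 0=\Gidim 0=0$.

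We write $\rmod A$ for the category of finitely generated modules and $\add M$ for the direct summands of finite direct sums of copies of $M$. We identify $\Db(\rmod A)$ with the full subcategory of the derived category formed by the complexes with bounded and finitely generated cohomology. For a complex $X$ and a module $M$, the group $\Ext^i_A(X,M)$ consists of the morphisms $X\to M[i]$ in the derived category. A complex is \emph{perfect} if it is quasi-isomorphic to a bounded complex of finitely generated projective modules. The smallest thick subcategory of $\Db(\rmod A)$ containing $X$ is denoted by $\thick X$.

\subsection{Minimal resolutions and simple modules}

Finitely generated modules and objects of $\Db(\rmod A)$ have minimal projective resolutions. If $A$ is artinian, then so do all modules. A minimal resolution of $M$ is a direct summand of every projective resolution of $M$. Hence $\Omega^nM$ is a direct summand of the $n$-th syzygy in any projective resolution. We write $P(T)$ for the projective cover of a simple module $T$.

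A simple module $T$ is the module of row vectors over a matrix ring $M_r(\Delta)$, where $\Delta$ is a division ring and $M_r(\Delta)$ is a factor of $A/J$. Let $T'$ be the simple left module of column vectors. Then $T\cong\Hom_\Delta(T',\Delta)$, and therefore
\begin{equation}\label{exttor}
\Ext^i_A(M,T)\cong\Hom_\Delta(\Tor^A_i(M,T'),\Delta)
\end{equation}
for every module $M$. For an injective module $E$ and a finitely generated left module $N$ we also have the standard isomorphism
\begin{equation}\label{torext}
\Tor^A_i(E,N)\cong\Hom_A(\Ext^i_{A^{\op}}(N,A),E).
\end{equation}

\begin{lemma}\label{simples}
Let $T$ be a simple module and $n\geq 0$. Then $P(T)\in\add P_n(S)$ if and only if $\idim T\geq n$. In particular, $P_m(S)\in\add P_n(S)$ for all $m\geq n$.
\end{lemma}

\begin{proof}
By minimality, $\Ext^n_A(S,T)=\Hom_A(P_n(S),T)$, and this is non-zero exactly when $P(T)\in\add P_n(S)$. By \eqref{exttor}, it is non-zero exactly when $\Tor^A_n(S,T')=S\otimes_AP_n(T')$ is non-zero, that is, when $\pdim T'\geq n$. Again by \eqref{exttor}, $\idim T$ is the flat dimension of $T'$, which equals $\pdim T'$ as $A$ is noetherian.
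\end{proof}

\subsection{Gorenstein injective dimension}

A module is \emph{Gorenstein injective} if it is a module of cycles in an acyclic complex of injective modules which stays acyclic under $\Hom_A(E,-)$ for every injective module $E$. The least length of a coresolution of $M$ by Gorenstein injective modules is $\Gidim M$. We use the following known facts.

\begin{theorem}\label{facts}
Let $M$ be a module.
\begin{enumerate}
\item If $\Gidim M$ is finite and $g\geq 0$, then $\Gidim M\leq g$ if and only if $\Ext^i_A(E,M)=0$ for all $i>g$ and all injective modules $E$.
\item The modules of finite Gorenstein injective dimension are closed under extensions and direct summands.
\item If $\pdim M$ is finite, then $\Gidim M=\idim M$.
\item If $d=\Ggldim A$ is finite, then $\idim A_A=\idim{}_AA=d$ and $\Gidim M\leq d$.
\end{enumerate}
\end{theorem}

For (1) and (2) see \cite[Theorems 2.6, 2.22 and 2.25]{Hol1}, for (3) see \cite[Theorem 2.1]{Hol2}, and for (4) see \cite[Lemma A]{Zak} and \cite[Theorem 12.3.1]{EJ}. By (1) and (2), for each $g$ the modules with $\Gidim M\leq g$ are closed under extensions and direct summands.

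\subsection{Noether algebras and the Artin--Rees property}

A module is \emph{$J$-torsion} if each of its elements is annihilated by a power of $J$. We say that $A$ has the \emph{Artin--Rees property} if injective hulls of $J$-torsion modules are $J$-torsion. Every artinian ring has this property.

\begin{lemma}\label{colimit}
Assume that $A$ has the Artin--Rees property. Let $N\in\rmod A$ and let $T$ be a semisimple module. Then the natural map
\[
\varinjlim_t\Ext^i_A(N/NJ^t,T)\longrightarrow\Ext^i_A(N,T)
\]
is bijective for every $i$.
\end{lemma}

\begin{proof}
The minimal injective coresolution $I$ of $T$ consists of $J$-torsion modules. As $N$ is finitely generated, $\Hom_A(N,I)=\varinjlim_t\Hom_A(N/NJ^t,I)$. Now take cohomology.
\end{proof}

We call $A$ a \emph{Noether algebra} if it is finitely generated as a module over a noetherian subring $R$ of its centre. In this situation $\m$ denotes the Jacobson radical of $R$, and we fix generators $x_1,\dots,x_c$ of $\m$.

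By Nakayama's lemma, each simple $A$-module is annihilated by a maximal ideal of $R$. Conversely, every maximal ideal $\mathfrak n$ of $R$ satisfies $\mathfrak nA\neq A$, and so annihilates a simple $A$-module. As there are only finitely many simple modules, $R$ is semilocal, $\m A\subseteq J$ and $A/\m A$ is artinian. Thus $J$-torsion is the same as $\m$-torsion, and finite length over $A$ is the same as finite length over $R$.

The next lemma is standard. Its second part goes back to Bass \cite{Bas} in the commutative case.

\begin{lemma}\label{bass}
Let $A$ be artinian or a Noether algebra.
\begin{enumerate}
\item $A$ has the Artin--Rees property.
\item If $M\in\rmod A$, $g\geq0$ and $\Ext^i_A(S,M)=0$ for all $i>g$, then $\idim M\leq g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are clear for artinian rings, so let $A$ be a Noether algebra.

(1) Let $N$ be a finitely generated submodule of the injective hull of a $J$-torsion module $M$. A power of $\m$ annihilates $N\cap M$, so the Artin--Rees lemma over $R$ gives $\m^tN\cap M=0$ for large $t$. Hence $\m^tN=0$.

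(2) We show by descending induction on $j$ that $\Ext^i_A(N,M)=0$ for all $i>g$ and all $N\in\rmod A$ annihilated by $x_1,\dots,x_j$. For $j=c$ the module $N$ has finite length and the claim is clear. Assume the claim for some $j\geq1$, let $N$ be annihilated by $x_1,\dots,x_{j-1}$, and put $x=x_j$. The claim applies to the kernel and the cokernel of $x\colon N\to N$. So for $i>g$ both maps in
\[
\Ext^i_A(N,M)\longrightarrow\Ext^i_A(xN,M)\longrightarrow\Ext^i_A(N,M)
\]
are surjective. Their composite is multiplication by $x$ on a finitely generated $R$-module, which therefore vanishes by Nakayama's lemma. The case $j=0$ gives $\idim M\leq g$.
\end{proof}

\section{Projective modules built from syzygies}

In this section we prove Theorems \ref{theoremB} and \ref{theoremC}. For $n\geq 1$, let $\EE_n$ be the smallest class of modules which contains $\Omega^nS$ and is closed under extensions and direct summands.

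Let $0\to L'\to L\to L''\to 0$ be an exact sequence of modules which have minimal projective resolutions. The horseshoe lemma gives a projective resolution $F$ of $L$ with $F_i=P_i(L')\oplus P_i(L'')$. Its $n$-th syzygy $Z\subseteq F_{n-1}$ fits into an exact sequence
\begin{equation}\label{horseshoe}
0\longrightarrow\Omega^nL'\longrightarrow Z\xrightarrow{\ q\ }\Omega^nL''\longrightarrow 0,
\end{equation}
and $\Omega^nL$ is a direct summand of $Z$.

\begin{lemma}\label{finitelength}
If $L$ has finite length, then $\Omega^nL\in\EE_n$.
\end{lemma}

\begin{proof}
If $L$ is simple, then $\Omega^nL$ is a direct summand of $\Omega^nS$. The general case follows from \eqref{horseshoe} by induction on the length.
\end{proof}

The complement of $\Omega^nL$ in $Z$ is projective, and it is usually discarded. We show that for a suitable $L$ the module $Z$ contains the projective cover of $\Omega^nS$ as a direct summand.

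\begin{theorem}\label{cover}
Let $n\geq 1$. If $n=1$, or if $A$ has the Artin--Rees property, then $P_n(S)\in\EE_n$.
\end{theorem}

\begin{proof}
Let $\pi\colon\Omega^nS\to T$ be the projection onto the top $T=\Omega^nS/(\Omega^nS)J$, and let $\xi\in\Ext^n_A(S,T)$ be its class.

There is an integer $t\geq 1$ such that $\xi$ maps to zero in $\Ext^n_A(A/J^t,T)$. If $n=1$ we can take $t=2$, since $\pi\colon J\to J/J^2$ vanishes on $J^2$. If $A$ has the Artin--Rees property, then Lemma \ref{colimit} gives
\[
\varinjlim_t\Ext^n_A(A/J^t,T)\cong\Ext^n_A(A,T)=0,
\]
so again such a $t$ exists.

Apply the horseshoe lemma to $0\to J/J^t\to A/J^t\to S\to 0$, and let $F$, $Z$ and $q$ be as in \eqref{horseshoe}. By Lemma \ref{finitelength} we have $Z\in\EE_n$. The map $\pi q\colon Z\to T$ represents the image of $\xi$ in $\Ext^n_A(A/J^t,T)$. This image is zero, so $\pi q$ extends to a map $u\colon F_{n-1}\to T$.

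Let $p\colon P_n(S)\to T$ be the projective cover. As $F_{n-1}$ is projective, there is a map $v\colon F_{n-1}\to P_n(S)$ with $pv=u$. The map $pv|_Z=\pi q$ is surjective and the kernel of $p$ is superfluous. Hence $v|_Z\colon Z\to P_n(S)$ is surjective. It splits, and so $P_n(S)\in\EE_n$.
\end{proof}

We next show that $\Omega^nS$ is a test module. Passing to quotients of finite length by means of the Artin--Rees lemma is a familiar device in commutative algebra, due to Levin \cite{Lev}.

\begin{proposition}\label{test}
Assume that $A$ has the Artin--Rees property, and let $n\geq 1$.
\begin{enumerate}
\item Let $M\in\rmod A$ and $i\geq n$. Then $\Ext^i_A(M,\Omega^nS)=0$ if and only if $\pdim M<i$.
\item If $X\in\Db(\rmod A)$ and $\Ext^i_A(X,\Omega^nS)=0$ for all large $i$, then $X$ is perfect.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X\in\Db(\rmod A)$, and let $Q$ be a minimal projective resolution of $X$, indexed homologically. Let $j$ be an integer such that $H_l(Q)=0$ for $l>j$ and $\Ext^{j+n}_A(X,\Omega^nS)=0$. Both parts follow once we show that $Q_l=0$ for $l\geq j+n$.

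The quotient complex $Q_{\geq j}$ is a shifted minimal projective resolution of the cokernel $N$ of $Q_{j+1}\to Q_j$. So it suffices to show that $Q_{j+n}=0$. The projection $Q\to Q_{\geq j}$ defines a morphism $\alpha\colon X\to N[j]$. By minimality, $\alpha$ induces an isomorphism
\[
\Ext^n_A(N,S)\xrightarrow{\ \sim\ }\Ext^{j+n}_A(X,S)=\Hom_A(Q_{j+n},S).
\]
Let $\eta\in\Ext^n_A(N,S)$. By Lemma \ref{colimit}, $\eta$ comes from a class in $\Ext^n_A(L,S)$ for some quotient $L$ of $N$ of finite length. That class is represented by a map $\Omega^nL\to S$. Hence the image of $\eta$ in $\Ext^{j+n}_A(X,S)$ factors as
\[
X\xrightarrow{\ \alpha\ }N[j]\longrightarrow L[j]\longrightarrow(\Omega^nL)[j+n]\longrightarrow S[j+n].
\]
The modules annihilated by the functor $\Ext^{j+n}_A(X,-)$ are closed under extensions and direct summands. So this functor vanishes on $\EE_n$, and in particular on $\Omega^nL$ by Lemma \ref{finitelength}. Thus $\eta=0$. It follows that $\Hom_A(Q_{j+n},S)=0$, that is, $Q_{j+n}=0$.
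\end{proof}

\begin{corollary}\label{generation}
Let $A$ be artinian.
\begin{enumerate}
\item A complex in $\Db(\rmod A)$ lies in $\thick J$ if and only if its cohomology has no injective composition factor.
\item If $A$ is local and $J\neq 0$, then $\thick\Omega^nS=\Db(\rmod A)$ for every $n\geq 1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $T$ be a non-injective simple module. By Lemma \ref{simples} and Theorem \ref{cover}, $P(T)\in\EE_1\subseteq\thick J$. The radical of $P(T)$ is a direct summand of $J$, so $T\in\thick J$. This proves one implication.

For the other, it suffices to show that an injective simple module $T$ is not a composition factor of $J$. If it were, then a non-zero map from a submodule of $J$ to $T$ would extend to $J$. This would give $P(T)\in\add P_1(S)$, contrary to Lemma \ref{simples}.

(2) Let $\ell\geq 2$ be the Loewy length of $A$. For $m\geq 1$ the module $\Omega^mS$ is annihilated by $J^{\ell-1}$, so it is not a non-zero free module. By induction, $\Omega^mS\neq 0$ for all $m$. Hence $P_n(S)$ is a non-zero free module, and $A\in\thick\Omega^nS$ by Theorem \ref{cover}. The projective resolution of $S$ now shows that $S\in\thick\Omega^nS$, and $S$ generates $\Db(\rmod A)$.
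\end{proof}

\section{The Gorenstein injective dimension of syzygies}

We begin with the radical itself, for which no further assumption on $A$ is needed.

\begin{proposition}\label{general}
Assume that $g=\Gidim J$ is finite. Then $\idim A_A\leq g$ and $\Ext^i_{A^{\op}}(S,A)=0$ for all $i>g$.
\end{proposition}

\begin{proof}
Let $T$ be a simple module. If $T$ is not injective, then $P(T)\in\EE_1$ by Lemma \ref{simples} and Theorem \ref{cover}. If $T$ is injective, then $P(T)$ is an extension of an injective module by a direct summand of $J$. In both cases $\Gidim P(T)\leq g$. So $\idim A_A\leq g$ by Theorem \ref{facts}(3).

Let $E$ be an injective cogenerator. The sequence $0\to J\to A\to S\to 0$ gives $\Ext^i_A(E,S)=0$ for $i>g$. By \eqref{exttor} and \eqref{torext}, this means that $\Ext^i_{A^{\op}}(S,A)=0$ for $i>g$.
\end{proof}

\begin{corollary}\label{radical}
If $A$ is artinian or a Noether algebra, then
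\[
\Gidim J_A=\Ggldim A=\Gidim{}_AJ.
\]
\end{corollary}

\begin{proof}
Proposition \ref{general} and Lemma \ref{bass}(2), applied to $A^{\op}$, give $\Ggldim A\leq\Gidim J_A$. The reverse inequality is Theorem \ref{facts}(4). The second equality is the first one for $A^{\op}$.
\end{proof}

For $n\geq 2$ this argument breaks down. Theorem \ref{cover} says nothing about $P(T)$ when $\idim T<n$, and the hypothesis no longer controls the radical of $P(T)$. The projective modules that we do reach are still enough to bound the finitistic dimension.

\begin{lemma}\label{findim}
Assume that $A$ has the Artin--Rees property and that $g=\Gidim\Omega^nS$ is finite for some $n\geq1$. Put $h=\max\{g,n-1\}$.
\begin{enumerate}
\item $\idim P_n(S)\leq g$.
\item Let $M$ be a module of finite projective dimension. If $M$ is finitely generated, or if $A$ is artinian, then $\pdim M\leq h$.
\item Let $Y$ be a perfect complex with $H^l(Y)=0$ for $l<0$. Then $\Ext^i_A(Y,A)=0$ for all $i>h$.
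\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from Theorem \ref{cover} and Theorem \ref{facts}.

(2) Suppose that $p=\pdim M\geq n$. By minimality, $\Ext^p_A(M,T)=\Hom_A(P_p(M),T)$ for every simple module $T$, and we choose $T$ so that this group is non-zero. Then $\idim T\geq n$, so $\idim P(T)\leq g$ by Lemma \ref{simples} and (1). The functor $\Ext^p_A(M,-)$ is right exact, so $\Ext^p_A(M,P(T))\neq 0$. Hence $p\leq g$.

(3) We may assume that $Y$ is a bounded complex of finitely generated projective modules. Its part in degrees $\leq 0$ is a projective resolution of the cokernel of $Y^{-1}\to Y^0$. By (2), this cokernel has projective dimension at most $h$. So $Y$ is quasi-isomorphic to a bounded complex of projective modules concentrated in degrees $\geq-h$.
\end{proof}

We now prove that the ring is Iwanaga--Gorenstein, first in the artinian case. The last step of the following proof is the argument of \cite[Proposition 6.10]{AR}.

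\begin{proposition}\label{artinian}
Let $A$ be artinian and $n\geq1$. If $\Gidim\Omega^nS$ is finite, then $A$ is Iwanaga--Gorenstein.
\end{proposition}

\begin{proof}
Let $g$ and $h$ be as in Lemma \ref{findim}, and let $E$ be an injective module. We claim that
\begin{equation}\label{allmodules}
\Ext^i_A(E,\Omega^nM)=0\qquad\text{for all modules $M$ and all $i>g$.}
\end{equation}
A semisimple module $M$ is a direct summand of a product $S^\Lambda$ for some set $\Lambda$. Over an artinian ring, products of projective modules are projective \cite[Theorem 3.3]{Cha}. So the modules $P_i(S)^\Lambda$ form a projective resolution of $S^\Lambda$, and $\Omega^nM$ is a direct summand of $(\Omega^nS)^\Lambda$. As $\Ext^i_A(E,-)$ commutes with products, \eqref{allmodules} holds for semisimple modules. The general case follows from \eqref{horseshoe} by induction on the Loewy length.

Take $i=h+1$ and $M=\Omega^{h+1-n}E$ in \eqref{allmodules}. We obtain
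\[
\Ext^1_A(\Omega^hE,\Omega^{h+1}E)\cong\Ext^{h+1}_A(E,\Omega^{h+1}E)=0.
\]
So $\Omega^hE$ is projective. Thus every injective module has projective dimension at most $h$, and \eqref{torext} gives $\idim{}_AA\leq h$.

Let $Z^j$ be the $j$-th cosyzygy in an injective coresolution of $A_A$. All injective modules have finite projective dimension, and hence so do all $Z^j$. By Lemma \ref{findim}(2),
\[
\Ext^1_A(Z^{h+1},Z^h)\cong\Ext^{h+1}_A(Z^{h+1},A)=0.
\]
Therefore $Z^h$ is injective and $\idim A_A\leq h$.
\end{proof}

Over a Noether algebra the injective modules need not have projective covers. We use a Koszul complex to replace them by complexes with cohomology of finite length, as is done for commutative rings in \cite{FI}.

\begin{proposition}\label{noether}
Let $A$ be a Noether algebra and $n\geq1$. If $\Gidim\Omega^nS$ is finite, then $A$ is Iwanaga--Gorenstein.
\end{proposition}

\begin{proof}
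Let $g$ and $h$ be as in Lemma \ref{findim}. Let
\[
K=(R\longrightarrow R^c\longrightarrow\cdots\longrightarrow R)
\]
be the Koszul complex on $x_1,\dots,x_c$, placed in cohomological degrees $0,\dots,c$, and put $K^*=\Hom_R(K,R)$. Unadorned tensor products are over $R$. Let $E$ be the injective hull of $S$, which is an injective cogenerator.

\medskip
\textbf{Claim 1.} If $I$ is injective and $\soc I$ has finite length, then $K\otimes I$ is perfect.

For every injective module $I$ we have $K\otimes I\cong\Hom_A(K^*\otimes A,I)$ as complexes of $R$-modules. Hence
\[
H^l(K\otimes I)\cong\Hom_A(H^{-l}(K^*\otimes A),I).
\]
The modules $H^{-l}(K^*\otimes A)$ are finitely generated and annihilated by $\m$, so they have finite length. It follows that $K\otimes I$ is acyclic if $\soc I=0$, and that $K\otimes E$ has cohomology of finite length.

An injective module whose socle has finite length is the direct sum of a module in $\add E$ and an injective module with zero socle. So it remains to consider $K\otimes E\in\Db(\rmod A)$. This is a complex of injective modules in degrees $0,\dots,c$. By Theorem \ref{facts}(1), $\Ext^i_A(K\otimes E,\Omega^nS)=0$ for $i>g$. Hence $K\otimes E$ is perfect by Proposition \ref{test}(2).

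\medskip
\textbf{Claim 2.} $\idim{}_AA$ is finite.

Let $F$ be a projective resolution of $E$. Then $K\otimes F$ is a projective resolution of $K\otimes E$. By Claim 1, the complex $K\otimes F\otimes_AS$ has bounded homology. As $\m$ annihilates $F\otimes_AS$, this complex is a non-empty finite direct sum of shifts of $F\otimes_AS$. Thus $\Tor^A_i(E,S)=0$ for large $i$. By \eqref{torext} we have $\Ext^i_{A^{\op}}(S,A)=0$ for large $i$, and Lemma \ref{bass}(2) proves the claim.

\medskip
\textbf{Claim 3.} $\idim A_A\leq h$.

Let $I^0\to I^1\to\cdots$ be a minimal injective coresolution of $A_A$, with exact sequences
\[
0\longrightarrow Z^j\longrightarrow I^j\longrightarrow Z^{j+1}\longrightarrow 0,\qquad Z^0=A.
\]
The socle of $I^j$ has finite length, because $\Hom_A(S,I^j)\cong\Ext^j_A(S,A)$ has finite length over $R$. By Claim 1 and induction on $j$, every complex $K\otimes Z^j$ is perfect. Lemma \ref{findim}(3) gives $\Ext^j_A(K\otimes Z^j,A)=0$ for $j>h$.

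Fix $j>h$. Each element of $\Ext^j_A(S,A)$ is the composite of a homomorphism $f\colon S\to Z^j$ with the canonical morphism $Z^j\to A[j]$. The image of $f$ is annihilated by $x_1,\dots,x_c$, so $f$ defines a chain map $S\to K\otimes Z^j$. Composing this chain map with the projection $K\otimes Z^j\to K^0\otimes Z^j=Z^j$ gives back $f$. Our element therefore factors as
\[
S\longrightarrow K\otimes Z^j\longrightarrow A[j],
\]
and so it is zero. Thus $\Ext^j_A(S,A)=0$ for all $j>h$, and Lemma \ref{bass}(2) finishes the proof.
\end{proof}

We can now prove Theorem \ref{theoremA}.

\begin{theorem}\label{maintheorem}
Let $A$ be artinian or a Noether algebra, and let $n\geq 1$.
\begin{enumerate}
\item $\Gidim\Omega^nS$ is finite if and only if $A$ is Iwanaga--Gorenstein.
\item In that case $\Gidim\Omega^nS=\idim P_n(S)$.
\item If $n\leq\Ggldim A$, then $\Gidim\Omega^nS=\Ggldim A$.
\end{enumerate}
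\end{theorem}

\begin{proof}
Part (1) follows from Propositions \ref{artinian} and \ref{noether} and Theorem \ref{facts}(4). It also proves (3) when $\Ggldim A$ is infinite. So assume that $d=\Ggldim A$ is finite. By Theorem \ref{facts}, $\Ext^i_A(E,-)=0$ for all $i>d$ and all injective modules $E$.

(2) Put $p=\idim P_n(S)$. Lemma \ref{findim}(1) gives $p\leq\Gidim\Omega^nS$. By Lemma \ref{simples}, $\idim P_m(S)\leq p$ for all $m\geq n$. For injective $E$ and $i>p$, dimension shifting gives
\[
\Ext^i_A(E,\Omega^nS)\cong\Ext^{i+d}_A(E,\Omega^{n+d}S)=0.
\]
Hence $\Gidim\Omega^nS\leq p$ by Theorem \ref{facts}(1).

(3) Let $E$ be an injective cogenerator. Since $\idim{}_AA=d\geq1$, Lemma \ref{bass}(2) shows that $\Ext^d_{A^{\op}}(S,A)\neq 0$. By \eqref{torext} and \eqref{exttor}, there is a simple module $T$ with $\Ext^d_A(E,T)\neq 0$. Then $\idim T\geq d\geq n$, so $P(T)\in\add P_n(S)$ by Lemma \ref{simples}. The functor $\Ext^d_A(E,-)$ is right exact, so $\Ext^d_A(E,P(T))\neq 0$. Thus $\idim P_n(S)=d$, and (3) follows from (2).
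\end{proof}

\section{Examples}\label{examples}

Let $k$ be a field. The first example shows the extension in Theorem \ref{cover} in a small case.

\begin{example}
Let $A=k[x]/(x^3)$. Then $J\cong k[x]/(x^2)$ and $J/J^2\cong k$. For $n=1$ and $t=2$, the sequence \eqref{horseshoe} in the proof of Theorem \ref{cover} has the form
\[
0\longrightarrow J\longrightarrow A\oplus J^2\longrightarrow J\longrightarrow 0.
\]
\end{example}

In Theorem \ref{maintheorem}(1) the module $\Omega^nS$ cannot be replaced by an arbitrary non-zero direct summand, even if $A$ is connected.

\begin{example}
Let $A$ be the radical square zero algebra of the quiver $1\to 2\to 3$ with two additional loops at the vertex $3$. Write $S_i$ for the simple modules and $P(i)$ for their projective covers, so that $J\cong S_2\oplus S_3^{3}$. The sequence $0\to S_2\to P(1)\to S_1\to 0$ is an injective coresolution, so $\Gidim S_2\leq 1$. The minimal projective resolution of $S_3$ involves only $P(3)$. Hence $\Ext^i_A(S_3,P(3))\cong\Ext^i_B(k,B)$ for $B=k[x,y]/(x,y)^2$. Since $B$ is not Gorenstein, these groups are non-zero for arbitrarily large $i$. So $A$ is not Iwanaga--Gorenstein.
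\end{example}

The bound on $n$ in Theorem \ref{maintheorem}(3) cannot be replaced by the condition $\Omega^nS\neq0$.

\begin{example}
Let $A$ be the product of $k[x]/(x^2)$ with the path algebra of $1\to 2$. Then $\Ggldim A=1$. For $n\geq 2$, the module $\Omega^nS$ is the simple module of the first factor. It is non-zero and Gorenstein injective.
\end{example}

Finally, Corollary \ref{generation}(2) does not extend to all artinian rings without simple injective modules.

\begin{example}
Let $A$ be the Auslander algebra of $k[x]/(x^2)$, that is, the cyclic Nakayama algebra with Kupisch series $[2,3]$. No simple $A$-module is injective, so $\thick J=\Db(\rmod A)$. The module $\Omega^2S$ is the indecomposable projective module of length two, whose endomorphism ring is $k$. Therefore $\thick\Omega^2S$ consists of the finite direct sums of shifts of this module, and it is a proper subcategory.
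\end{example}

\end{document}
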